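# Beyond the Crawler: Three Universality Results for (Re)allocating Objects among Agents with Single-peaked Preferences

Claude

*Autonomous unpublished manuscript*

## Abstract

When objects are reallocated among agents with arbitrary strict preferences, efficiency, individual rationality, and strategy-proofness leave one rule, Top Trading Cycles (TTC). The "crawler" of Bade (2019) shows that uniqueness is lost when preferences are single-peaked. We ask what the other rules can look like. Take any mechanism for a finite problem, such as voting or rationing, in which each participant has single-peaked preferences over his own outcome. Call it a "minor" of a rule if the rule reproduces it once the reports of some agents are held fixed. (i) The minors of efficient, individually rational, and strategy-proof rules are exactly the strategy-proof mechanisms. (ii) The minors of efficient, strategy-proof, and non-bossy rules are exactly the strategy-proof and non-bossy mechanisms. (iii) If each participant has two possible outcomes, as in majority voting, (ii) remains true when individual rationality is added. A classification of either of the first two classes of rules would therefore contain a classification of all the corresponding mechanisms. We also show that the number of rules is doubly exponential, and we determine the rate.

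## 1 Introduction

Suppose that each of several agents owns one indivisible "object", and that the objects are to be reassigned without payments (Shapley and Scarf, 1974). For unrestricted strict preferences, two theorems describe what a designer can do. First, TTC is the only rule that is efficient, individually rational, and strategy-proof (Ma, 1994). Second, if individual rationality is replaced by "non-bossiness", the admissible rules are the "trading cycles" rules, in which agents receive control rights over objects and trade them (Pycia and Ünver, 2017; Bade, 2020; see also Pápai, 2000).

Objects often have a natural order, such as time slots or apartments ranked by size, and preferences are then often single-peaked. On this domain, neither theorem holds. The crawler satisfies Ma's three properties (Bade, 2019). It is also non-bossy (Tamura, 2022), yet it is not a trading cycles rule (Tamura and Hosseini, 2022). Later work has found further rules (Liu, 2018; Huang and Tian, 2024), and has singled out particular rules by means of additional properties (Mandal and Roy, 2021; Tamura, 2022; Kurashita, 2026). To our knowledge, the basic question has remained open: what replaces the two theorems?

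The known examples all consist of successive trades, so one might expect a somewhat larger family of trading procedures. We show that the answer is of a different kind.

Consider any problem in which each participant receives an outcome on a finite line and has single-peaked preferences over that line. The outcomes may be tied together by any constraint. They may have to coincide, as when a public facility is located, or to add up to a given amount, as in rationing. A mechanism for such a problem is a "minor" of a rule if, once the reports of some auxiliary agents are fixed, the objects that the rule gives to the other agents are the outcomes that the mechanism would give them. Minors inherit strategy-proofness and non-bossiness. The question is what else they must satisfy.

Our first result is that they need satisfy nothing else. Every strategy-proof mechanism is a minor of a rule with Ma's three properties (Theorem 1).

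The rules constructed for that result may be bossy, and one might hope that non-bossiness restores a description in terms of control rights. Our second result is that it does not. Every strategy-proof and non-bossy mechanism is a minor of an efficient, strategy-proof, and non-bossy rule (Theorem 2). For instance, the median voter rule occurs inside such a rule.

Our third result concerns all four properties together. Rules satisfying them still have as minors all strategy-proof and non-bossy mechanisms with two outcomes per participant (Theorem 3). In each result, the number of objects needed is linear in the total length of the lines. The same methods show that, with $n$ agents, there are $2^{2^{n^2+O(n)}}$ rules with Ma's three properties, and that $2^{2^{n\log_2 n+O(n)}}$ of them are non-bossy (Theorem 4).

Section 2 presents the model, a family of rules that contains TTC and the crawler, and the first two results. Section 3 contains the third result, the count, and a comparison with earlier work. Section 4 concludes. The proofs of Proposition 1 and of the theorems are in the appendices.

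## 2 Model

Let $N$ be a set of $n$ agents and $O=\{1,\dots,n\}$ a set of objects, ordered from left to right. An **allocation** gives each agent a different object. We fix an allocation $\omega$, the endowment profile.

Each agent $a$ has strict preferences $P_a$ over $O$, with weak relation $R_a$. They are **single-peaked**: there is a best object, the peak, and on each side of it objects get worse with distance. Equivalently, of any three objects, the middle one is never the worst. Every single-peaked preference is admissible. Note that if $o<o'$ and $o\,P_a\,o'$, then $o'\,R_a\,o''$ for each $o''\ge o'$, and symmetrically on the left.

A **rule** $\varphi$ selects an allocation $\varphi(P)$ for each preference profile $P$. We consider four properties.

**Efficiency:** For each $P$, no other allocation is at least as desirable as $\varphi(P)$ for all agents.

**Individual rationality:** For each $P$ and each $a$, $\varphi_a(P)\,R_a\,\omega_a$.

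**Strategy-proofness:** For each $P$, each $a$, and each $P'_a$, $\varphi_a(P)\,R_a\,\varphi_a(P'_a,P_{-a})$.

**Non-bossiness:** For each $P$, each $a$, and each $P'_a$, if $\varphi_a(P'_a,P_{-a})=\varphi_a(P)$, then $\varphi(P'_a,P_{-a})=\varphi(P)$.

On this domain, the last two properties together amount to group strategy-proofness (Mandal and Roy, 2021). We use them in the following form. Let $P$ and $P'$ differ only in the preferences of agent $a$. He is **pivotal** between allocations $x$ and $x'$ if
$$x_a\,P_a\,x'_a\quad\text{and}\quad x'_a\,P'_a\,x_a.$$
A rule is strategy-proof and non-bossy if and only if, for each such pair of profiles, either $\varphi(P)=\varphi(P')$ or $a$ is pivotal between $\varphi(P)$ and $\varphi(P')$.

### 2.1 Stop rules

Give each agent a set of objects, called his **stops**. The associated **stop rule** starts from the endowment profile and proceeds as follows.

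At each step, each remaining agent holds one remaining object. If it is his favorite remaining object, he points to it. Otherwise, he looks from the object he holds toward his favorite. He points to the first remaining stop strictly between the two, and to his favorite if there is no such stop. Each object points to its holder, so there is a cycle. We **execute** one cycle:

1. If it consists of one agent pointing to his own object, he leaves with that object.
2. Otherwise, each agent in it takes the object he points to and stays in the market.

The procedure ends when all agents have left.

**Proposition 1.** *The outcome of a stop rule does not depend on the order in which cycles are executed. Each stop rule is efficient, individually rational, strategy-proof, and non-bossy.*

With no stops, we obtain TTC. If every object is a stop for every agent, the only exchanges are swaps of adjacent objects, and we obtain the crawler. Its ascending and descending versions are two orders of execution, so Proposition 1 includes their equivalence (Tamura and Hosseini, 2022).

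**Example 1.** *The effect of a stop.* Let $\omega=(1,2,3)$. Agent 1 has peak 3, and agents 2 and 3 have peak 1. With no stops, agents 1 and 3 trade, and the outcome is $(3,2,1)$. If object 2 is a stop for agent 1, he trades first with agent 2 and then with agent 3, and the outcome is $(3,1,2)$.

### 2.2 Mechanisms and minors

Let $M$ be a finite set of **participants**. Each $i\in M$ has a **line** of outcomes $L_i=\{1,\dots,k_i\}$, where $k_i\ge2$. A **mechanism** $f$ selects a list $f(Q)\in\prod_{i\in M}L_i$ for each profile $Q$ of single-peaked preferences over the lines. Its range may be any set. Strategy-proofness and non-bossiness are defined as for rules.

Mechanism $f$ is a **minor** of rule $\varphi$ if we can

- identify $M$ with a subset of $N$,
- identify the lines with disjoint sets of consecutive objects, preserving their orders, and
- fix preferences $P^*$ for the other, **auxiliary**, agents,

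so that the following holds. Whenever each $j\in M$ ranks the objects of $L_j$ above all other objects,
$$\varphi_i(P_M,P^*)=f_i\big((P_j|_{L_j})_{j\in M}\big)\quad\text{for each } i\in M.$$

Each single-peaked preference over $L_j$ extends to one over $O$ that ranks $L_j$ on top. Hence minors of strategy-proof rules are strategy-proof, and minors of non-bossy rules are non-bossy. For a particular rule, being a minor is much more demanding.

**Example 2.** *Majority voting is not a minor of TTC.* Three participants have lines $\{x_i,y_i\}$. Either each receives his $x_i$ or each receives his $y_i$, as the majority prefers. Suppose that this mechanism is a minor of TTC. Execute cycles of auxiliary agents as long as possible. The six objects remain, and from each of them the pointers lead to a first participant, its controller.

At each profile, some participants now form a cycle and receive their peaks. No participant can do so alone, since each can be outvoted. At the votes $(x,x,y)$, the cycle therefore contains exactly participants 1 and 2, so participant 2 controls $x_1$. At the votes $(x,y,x)$, participant 3 controls $x_1$. This is a contradiction.

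### 2.3 The first universality result: Efficient, individually rational, and strategy-proof rules

**Theorem 1.** *A mechanism is a minor of an efficient, individually rational, and strategy-proof rule if and only if it is strategy-proof. The rule can be chosen to have $\sum_{i\in M}(2k_i+1)$ agents.*

The idea is to give each participant a block of consecutive objects, with an auxiliary buyer and seller for each of his outcomes. Left alone, the two trade with each other. If the buyer has a stop at the participant's endowment, the participant can take the object first. Stops can thus offer him any menu, in particular the one that the mechanism offers him given the other participants' reports.

### 2.4 The second universality result: Efficient, strategy-proof, and non-bossy rules

In this subsection, individual rationality is dropped, as is appropriate when objects are owned collectively. On the unrestricted domain with at least four agents, each efficient, strategy-proof, and non-bossy rule makes all objects but at most one the property of some agent (Pycia and Ünver, 2017; Bade, 2020). An owner receives his object whenever he ranks it first. Under single-peakedness, there may be no owners at all.

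**Example 3.** *Voting on endowments.* Let $n\ge4$ be even. Let $\omega'$ be obtained from $\omega$ by exchanging objects 1 and 2, objects 3 and 4, and so on. Each agent votes for whichever of $\omega$ and $\omega'$ gives him the better object. We run TTC from $\omega'$ if more than half vote for it, and from $\omega$ otherwise.

This rule is efficient. If an agent's change of report leaves the result of the vote unchanged, the strategy-proofness and non-bossiness of TTC apply. Otherwise, for some $o$, he starts from $o$ when he prefers $o$ to $o+1$, and from $o+1$ when he has the opposite ranking. He ends weakly to the left of $o$ in the first case and weakly to the right of $o+1$ in the second. Hence he is pivotal, and the rule is strategy-proof and non-bossy.

Now fix an agent and an object. One of $\omega$ and $\omega'$ gives the object to someone else. If all the other agents have their peaks at their objects in that allocation, it wins the vote and they keep those objects. So no agent owns anything.

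The example is an instance of a general fact.

**Theorem 2.** *A mechanism is a minor of an efficient, strategy-proof, and non-bossy rule if and only if it is strategy-proof and non-bossy. The rule can be chosen to have $\sum_{i\in M}(k_i+1)$ agents.*

Example 3 works because each voter chooses between adjacent objects. In general, a participant may have to choose between two distant outcomes while he prefers one in between. If he can later obtain that object by trading, his choice may affect others without affecting him, which is bossy.

For this reason, we do not give the mechanism the participant's own preferences. We give it an order computed from the preferences of everyone in his block, which takes those trades into account. The proof shows that this order is always single-peaked, and that an agent who uses it to change the outcome of the mechanism is pivotal however the later trades turn out.

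## 3 The third universality result: All four properties

A mechanism is **binary** if $k_i=2$ for each $i\in M$.

**Theorem 3.** *A binary mechanism is a minor of an efficient, individually rational, strategy-proof, and non-bossy rule if and only if it is strategy-proof and non-bossy. The rule can be chosen to have $5|M|$ agents.*

Theorem 3 covers every monotone voting rule for two alternatives. It also covers every way of granting requests such that withdrawing a rejected request changes nothing, that is, every choice function satisfying irrelevance of rejected contracts (Aygün and Sönmez, 2013). All of these occur in rules that have the four properties of the crawler.

### 3.1 Discussion

Fix $\omega$. Let $\alpha_n$ be the number of efficient, individually rational, and strategy-proof rules, and $\beta_n$ the number of those that are also non-bossy. On the unrestricted domain, both numbers would be one.

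**Theorem 4.** *For each $n\ge4$,*
$$2^{2^{(n-3)(n-4)}}\le\alpha_n\le(n!)^{2^{n(n-1)}}\qquad\text{and}\qquad 2^{(n-3)!}\le\beta_n\le(n!)^{n^n}.$$
*Hence $\log_2\log_2\alpha_n=n^2+O(n)$ and $\log_2\log_2\beta_n=n\log_2n+O(n)$.*

The upper bound on $\alpha_n$ is the number of all rules. On this scale, the three properties do not even affect the leading term.

Several of our tools have precedents. Liu (2018) runs TTC on subsets of objects that may depend on earlier exchanges. Huang and Tian (2024) limit the distance over which an agent may point, and obtain a family that includes TTC and the crawler. Stop rules are a variation on these ideas, and Beynier et al. (2021) relate the crawler to sequences of swaps. Minors are close to the "marginal mechanisms" of Root and Ahn (2020), who also treat voting and allocation as instances of one constrained problem. Theorem 1 uses the device of Satterthwaite and Sonnenschein (1981) of letting a report affect only other agents.

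The closest construction is due to Chen (2026). He links blocks of objects by one-bit signals and then runs TTC on the whole market, an architecture that our proofs of Theorems 2 and 3 share. He works on a smaller domain of distance-based preferences, and his purpose is to obtain strategy-proof and non-bossy rules that coalitions can manipulate. None of these papers determines which mechanisms can occur inside a rule.

## 4 Conclusion

We have determined the minors of the two classes of rules that Ma (1994) and Pycia and Ünver (2017) characterize for unrestricted preferences. Under single-peakedness, the incentive properties are the only restrictions on minors in either class.

These results do not list the rules. They show what any list would have to contain: every strategy-proof mechanism, or every strategy-proof and non-bossy one, for every finite single-peaked problem under every constraint. The median voter rules of Moulin (1980) are one small part of this collection. Additional properties, such as those that single out the crawler, are therefore needed if one wants a family comparable to the trading cycles rules.

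We have not settled whether Theorem 3 extends to longer lines. Individual rationality allows the owner of an object in the middle of a line to withhold it, and our construction then no longer yields a single-peaked order.

## Appendix A. Proof of Proposition 1

A **block** is a set $B$ of consecutive objects together with a **group** of $|B|$ agents. A stop rule can be run on a block, starting from any assignment of $B$ to the group and using preferences restricted to $B$. The case $B=O$ is allowed. We prove a stronger incentive property than Proposition 1 requires, as we need it later.

Each exchange moves its participants toward their favorite remaining objects, and so makes them better off. Thus the procedure is finite, and no agent ends with an object worse than one he held earlier.

**Claim 1.** *A cycle persists when another cycle is executed, and the two executions commute.*

*Proof.* Distinct cycles are disjoint. An exchange does not change the set of remaining objects, so it does not change the pointers of agents outside it.

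Suppose instead that an object $o$ is removed, and let an agent in another cycle point to $v\ne o$. If $o$ was not his favorite, his pointer is unchanged. If it was, then $v$ is the first stop between his object and $o$. His new favorite is $v$ or lies beyond $v$, so he still points to $v$. Since the cycles are disjoint, both orders of execution give the same state. ∎

By Claim 1 and finiteness, all maximal sequences of executions end in the same state (Newman, 1942). The same is true if only cycles that do not contain a given agent may be executed.

For the rest of this appendix, let $P$ and $P'$ differ only in the preferences of a member $a$ of the group. Let $v$ and $v'$ be distinct objects of a set $\Omega\subseteq B$. The pair $(v,v')$ is **separated in $\Omega$** if, among the objects of $\Omega$ weakly between $v$ and $v'$, the best one is $v$ under $P_a$ and $v'$ under $P'_a$.

**Claim 2.** *If, in the same state of a stop rule, agent $a$ points to $v$ under $P_a$ and to $v'\neq v$ under $P'_a$, then $(v,v')$ is separated in the set of remaining objects.*

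*Proof.* By symmetry, let $v<v'$. Suppose that his favorite under $P_a$ is to the right of $v$. Then $v$ is a stop to the right of the object he holds, and under $P'_a$ he cannot point past it, a contradiction. So that favorite is weakly to the left of $v$. Likewise, his favorite under $P'_a$ is weakly to the right of $v'$. Single-peakedness gives the claim. ∎

Let $e$ and $e'$ be assignments of $B$ to the group. Agent $a$ is **firmly pivotal** between $e$ and $e'$ if he is pivotal between any two allocations $x$ and $x'$ of $O$ such that
$$x_b\,R_b\,e_b\quad\text{and}\quad x'_b\,R'_b\,e'_b\quad\text{for each member } b \text{ of the group}.$$

**Lemma 1.** *Run a stop rule on $B$ at $P$, with outcome $e$, and a possibly different one at $P'$, with outcome $e'$. Suppose that each run passes through a state in which $a$ is present and the set of remaining objects is $\Omega$. If $(v,v')$ is separated in $\Omega$, $e_a\,R_a\,v$, and $e'_a\,R'_a\,v'$, then $a$ is firmly pivotal between $e$ and $e'$.*

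*Proof.* By symmetry, let $v<v'$. Let $x$ and $x'$ be as in the definition. Let $F$ be the set of objects strictly between $v$ and $v'$ that are not in $\Omega$.

We first show that $x$ gives each $o\in F$ to the agent $b\ne a$ who left with it in the first run. The proof is by induction on the order of departure. When $b$ left, $v$ and $v'$ were still present, so he prefers $o$ to both. Hence each object of $O$ that he prefers to $o$ lies strictly between $v$ and $v'$. Such an object belongs to $B$ and was removed earlier, so $x$ gives it to another agent. Since $x_b\,R_b\,o$, we have $x_b=o$.

Thus $x_a\notin F$. Under $P_a$, object $v$ is better than each object of $\Omega$ in $(v,v']$, and therefore also better than each object to the right of $v'$. Since $x_a\,R_a\,v$, we obtain $x_a\le v$. Symmetrically, $x'_a\ge v'$. Therefore $x_a\,R_a\,v\,P_a\,x'_a$ and $x'_a\,R'_a\,v'\,P'_a\,x_a$. ∎

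**Lemma 2.** *If a stop rule on $B$ has different outcomes at $P$ and $P'$, then $a$ is firmly pivotal between them.*

*Proof.* Execute cycles that are present under both profiles as long as possible. Since the outcomes differ, some agents remain. A cycle without $a$ would be present under both profiles, so under each profile every cycle contains $a$. His two pointers, $v$ and $v'$, differ, since otherwise there would be a common cycle. Executing his cycle gives him $v$ at $P$ and $v'$ at $P'$. Claim 2 and Lemma 1 now apply. ∎

*Proof of Proposition 1.* Independence of the order and individual rationality were shown above. Each agent leaves with his favorite among the objects not taken by those who left before him, so the outcome is efficient. Lemma 2 with $B=O$ gives strategy-proofness and non-bossiness. ∎

## Appendix B. Proof of Theorem 1

The "only if" parts of Theorems 1–3 were noted in Section 2.2.

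For a participant $i$ with line $L=\{1,\dots,k\}$, form a block of $2k+1$ objects labeled $-k,\dots,k$. Agent $i$ is endowed with $0$. For each $z\in L$, a **seller** $s_z$ is endowed with $z$ and a **buyer** $b_z$ with $-z$. Fix preferences $P^*$ under which $s_z$ has peak $-z$, $b_z$ has peak $z$, and both rank the block above all other objects. The group is **ready** if the buyers and sellers report $P^*$ and $i$ ranks $L$ above all other objects.

For $T\subseteq L$, let $h^T$ be the stop rule on the block in which $0$ is a stop for $b_z$ if $z\in T$, and there are no other stops.

**Claim 3.** *Let $T\neq\emptyset$ and let the group be ready. Then $h^T$ gives $i$ his favorite object in $T$, and gives $o$ to $b_o$ for each $o\in L\setminus T$. The group receives the same objects under each stop rule on $O$ in which its stops are those of $h^T$.*

*Proof.* For each $o\in L\setminus T$, agents $b_o$ and $s_o$ trade and leave. Then $i$ points to his favorite $z\in T$, and
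$$i\to z\to s_z\to -z\to b_z\to 0\to i$$
is a cycle. He takes $z$ and leaves. The remaining members point within the block until they have all left. These steps can be executed first in a stop rule on $O$ as well. ∎

*Proof of Theorem 1.* Let $f$ be strategy-proof. Place the blocks of all participants side by side, and fix a default preference over each line. Given $P$, let $\widehat P_i=P_i|_{L_i}$ if group $i$ is ready, and let $\widehat P_i$ be the default otherwise. Let
$$T_i(P)=\{f_i(Q_i,\widehat P_{-i}):Q_i\text{ is single-peaked on }L_i\}.$$
This set is nonempty and does not depend on the reports of group $i$. Let $\varphi(P)$ be the outcome at $P$ of the stop rule on $O$ in which each group $i$ has the stops of $h^{T_i(P)}$.

By Proposition 1, $\varphi$ is efficient and individually rational. If all groups are ready, each $i$ receives his favorite object in $T_i(P)$. Since $f$ is strategy-proof, this is $f_i(\widehat P)$. So $f$ is a minor of $\varphi$.

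Finally, fix a member $a$ of group $i$ and the reports $P_{-a}$. Let $\psi$ be the stop rule whose stops are those obtained when $\widehat P_i$ is replaced by the default. These stops do not depend on $P_a$. For each $P_a$, we have $\varphi_a(P)=\psi_a(P)$. Indeed, if group $i$ is not ready, the two rules use the same stops. If it is ready, they use the same stops for group $i$, and Claim 3 applies. Since $\psi$ is strategy-proof, $a$ cannot gain by misreporting. ∎

## Appendix C. Proof of Theorem 2

We first reduce the theorem to a construction within one block. We then carry out that construction.

**Lemma 3.** *Partition the objects and agents into blocks. For each $P$, let $e(P)$ be an allocation that assigns each block to its group. Suppose that whenever $P$ and $P'$ differ only for one agent, either $e(P)=e(P')$ or he is firmly pivotal between the two assignments of his block. Let $\varphi(P)$ be the outcome of TTC at $P$ from the endowment profile $e(P)$. Then $\varphi$ is efficient, strategy-proof, and non-bossy. It is individually rational if $e$ is.*

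*Proof.* TTC is efficient and leaves each agent at least as well off as at $e(P)$. If $e(P)=e(P')$, we use the strategy-proofness and non-bossiness of TTC. Otherwise, by the definition of "firmly pivotal", the agent is pivotal between $\varphi(P)$ and $\varphi(P')$. ∎

An **interface** for participant $i$, with line $L$, consists of:

- a block that contains $L$ and whose group contains $i$;
- for each $z\in L$, a stop rule $g^z$ on the block, whose starting assignment and stops may depend on $z$;
- for each profile $P$ of the group, a single-peaked order $\widehat P$ on $L$;
- preferences $P^*$ for the auxiliary members.

It must satisfy two conditions.

**(I1)** If $P$ and $P'$ differ only for member $a$, $\widehat P$ ranks $z$ above $z'$, and $\widehat{P'}$ ranks $z'$ above $z$, then $a$ is firmly pivotal between $g^z(P)$ and $g^{z'}(P')$.

**(I2)** If the auxiliary members report $P^*$ and $i$ ranks $L$ above all other objects, then $\widehat P=P_i|_L$. Moreover, $g^z(P)$ gives $z$ to $i$, and gives each other object of $L$ to an agent whose peak it is.

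**Lemma 4.** *Let $f$ be strategy-proof and non-bossy, and suppose that each participant has an interface. Then $f$ is a minor of an efficient, strategy-proof, and non-bossy rule on the union of the blocks. If all the rules $g^z$ start from $\omega$, this rule is individually rational.*

*Proof.* Place the blocks side by side. Given $P$, let $\widehat P_i$ be the order produced by group $i$, and let $z=f((\widehat P_i)_{i\in M})$. Let $e(P)$ assign block $i$ according to $g^{z_i}(P)$. Define $\varphi$ as in Lemma 3.

Suppose that a member $a$ of group $i$ changes his report, and let $z'$ be the new outcome of $f$. Among the orders, only $\widehat P_i$ can change.

- If $z'_i=z_i$, then $z'=z$ by non-bossiness. The other blocks are assigned as before. By Lemma 2, either block $i$ is too, or $a$ is firmly pivotal.
- If $z'_i\ne z_i$, then by strategy-proofness the old order ranks $z_i$ above $z'_i$ and the new order does the opposite. By (I1), $a$ is firmly pivotal.

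So Lemma 3 applies.

Now let the auxiliary agents report $P^*$, and let each participant rank his line on top. By (I2), $e(P)$ gives each $i$ the object $f_i((P_j|_{L_j})_{j\in M})$. Each object that he prefers to it is held by an agent whose peak it is. These agents keep their objects under TTC, so he keeps his. Thus $f$ is a minor of $\varphi$. ∎

We obtain $\widehat P$ by comparing outcomes two at a time. A **duel** between $x,y\in L$ is a procedure in which some members, including $i$, hold objects of the block and point to objects held by these members. Each pointer depends only on the state and on the agent's own preferences. Cycles that do not contain $i$ are executed as in a stop rule. Each possible cycle that contains $i$ is labeled with a **winner**, $x$ or $y$. We require the following.

**(D1)** The conclusion of Claim 1 holds, and the procedure is finite. Hence it ends with a single cycle, which contains $i$ and does not depend on the order of execution. Any cycle containing $i$ that appears earlier is this cycle.

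**(D2)** Each sequence of cycles executed in the duel can also be executed at the start of $g^x$ and at the start of $g^y$. If it leads to a cycle containing $i$ with winner $z$, then $g^z$ gives each agent in that cycle an object at least as desirable as the one he points to.

**(D3)** The conclusion of Claim 2 holds, in the set of objects of the block that have not been removed.

**Lemma 5.** *Let $P$ and $P'$ differ only for member $a$. If $x$ wins the duel at $P$ and $y$ wins it at $P'$, then $a$ is firmly pivotal between $g^x(P)$ and $g^y(P')$.*

*Proof.* Execute cycles that do not contain $i$ and are present under both profiles, as long as possible. Now no cycle is present under both profiles: a common cycle containing $i$ would give the same winner, by (D1). It follows that $a$ is still in the duel, that under each profile he belongs to a cycle, and that his two pointers $v$ and $v'$ differ.

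If his cycle at $P$ does not contain $i$, it can be executed in $g^x$. If it contains $i$, its winner is $x$. In either case, (D2) gives $g^x_a(P)\,R_a\,v$. Likewise, $g^y_a(P')\,R'_a\,v'$. By (D2), both runs pass through states in which $a$ is present and the same objects remain. By (D3), $(v,v')$ is separated in that set. Lemma 1 applies. ∎

**The construction.** Let $L=\{1,\dots,k\}$. The block is $\{0,1,\dots,k\}$, and the auxiliary members are $d_1,\dots,d_k$. Under $P^*$, agent $d_o$ has peak $o$. For $z\in L$, let $g^z$ be the crawler on the block, started from the assignment in which

- $i$ holds $z$,
- $d_z$ holds $0$, and
- $d_o$ holds $o$ for each $o\ne z$.

For $x<y$, the duel uses the objects of $[x,y]$. Agent $i$ holds both $x$ and $y$, and points to his favorite remaining object in $[x,y]$. For $x<o<y$, agent $d_o$ starts with $o$. He points to an adjacent remaining object if he prefers it to the one he holds, and to his own object otherwise. By single-peakedness, this pointer is well defined, and it is his pointer in the crawler. A cycle containing $i$ passes through exactly one of $x$ and $y$, and that one is the winner.

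**Claim 4.** *This procedure is a duel.*

*Proof.* An agent who points to an adjacent object continues to do so as long as he keeps his object and that one remains. An agent who points to his favorite continues to do so as long as it remains. So cycles persist, and disjoint executions commute. Finiteness follows as for stop rules. This gives (D1).

Condition (D3) follows from Claim 2 for the auxiliary members. It holds for $i$ because he points to his favorite in an interval containing both pointers.

For (D2), the objects strictly between $x$ and $y$ have the same initial holders in the duel, in $g^x$, and in $g^y$. Objects $x$ and $y$ are not removed in the duel, so those holders have the same pointers in all three procedures. This gives the first part.

Now consider a cycle containing $i$ with winner $x$; the other case is symmetric. Let $i$ point to $w$, so that $x\le w<y$. The other agents in the cycle are the holders of the remaining objects in $(x,w]$, and they all point left. In $g^x$, agent $i$ holds $x$. If $w=x$, there is nothing more to prove. Otherwise, he prefers $w$ to each remaining object in $[x,w)$, so he can swap with these agents one after another. He reaches $w$, and each of them obtains the object he pointed to. ∎

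Say that one outcome **beats** another if it wins their duel. Let $\widehat P$ be this relation.

**Claim 5.** *The relation $\widehat P$ is a single-peaked linear order on $L$.*

*Proof.* Let $x<y<z$, and suppose that $x$ beats $y$. Repeat, in the duel between $x$ and $z$, the cycles executed in the duel between $x$ and $y$. At the end of the latter, $i$ points to some $w<y$ that he prefers to $y$. Thus $w$ is also his favorite remaining object in $[x,z]$. The same cycle containing $i$ appears, so $x$ beats $z$. Symmetrically, if $z$ beats $y$, then $z$ beats $x$. Hence
$$x\text{ beats }y\ \Longrightarrow\ x\text{ beats }z\ \Longrightarrow\ y\text{ beats }z.$$
This leaves four possibilities on the triple, namely the rankings $xyz$, $yxz$, $yzx$, and $zyx$. Each is transitive, and none ranks $y$ last. ∎

*Proof of Theorem 2.* Claims 4 and 5 and Lemma 5 give a single-peaked order satisfying (I1).

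For (I2), let the auxiliary members report $P^*$, and let $i$ rank $L$ on top. In each duel, every auxiliary member who takes part leaves with his own object, and $i$ then points to the better of $x$ and $y$. So $\widehat P=P_i|_L$. In $g^z$, each $d_o$ with $o\ne z$ leaves with $o$. Agent $i$ then leaves with $z$, which he prefers to $0$.

We have constructed an interface with $k+1$ objects. Lemma 4 completes the proof. ∎

## Appendix D. Proof of Theorem 3

Take the block of Appendix B with $k=2$, with the same endowments and the same $P^*$. Let $g^1=h^{\{1\}}$ and $g^2=h^{\{2\}}$. Both start from $\omega$.

For the duel, run $h^{\{1,2\}}$, executing only cycles that do not contain $i$. Agent $i$ holds $0$ throughout, so a cycle containing him has exactly one agent who points to $0$. The winner is $2$ if that agent is $b_2$, and $1$ otherwise.

Conditions (D1) and (D3) follow from Claims 1 and 2. For (D2), observe that a buyer who does not point to $0$ in $h^{\{1,2\}}$ has the same pointer without his stop. A cycle that does not contain $i$ has no pointer to $0$, so it is a cycle of both $g^1$ and $g^2$. In a cycle containing $i$ with winner $z$, the buyer other than $b_z$ is either absent or does not point to $0$. So it is a cycle of $g^z$, and executing it gives each of its agents the object he points to.

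Let $\widehat P$ rank the winner first. Any order on two outcomes is single-peaked, and Lemma 5 gives (I1).

If the group is ready and $i$ prefers $z\in L$, the cycle $i\to z\to s_z\to -z\to b_z\to0\to i$ is present from the start. So $z$ wins and $\widehat P=P_i|_L$. The rest of (I2) is Claim 3. Lemma 4 now yields a rule with all four properties and $5|M|$ agents. ∎

## Appendix E. Proof of Theorem 4

**Upper bounds.** There are $2^{n-1}$ single-peaked preferences, and hence $(n!)^{2^{n(n-1)}}$ rules.

For the bound on $\beta_n$, choose one reference preference with each peak. We show that two strategy-proof and non-bossy rules that agree on the $n^n$ profiles of reference preferences agree everywhere. The proof is by induction on the number of agents whose preferences are not reference ones.

Let $a$ be such an agent at $P$. Given $P_{-a}$, he can obtain an object if and only if he obtains it by reporting the reference preference with that peak. By the induction hypothesis, he can obtain the same objects under both rules, so both give him the same object $o$. By non-bossiness, neither outcome changes when he switches to the reference preference with peak $o$. After that switch the rules agree, so they agree at $P$.

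**Lower bounds.** Let $B_1=\{1,\dots,n-3\}$ and $B_2=\{n-2,n-1,n\}$, each with the group of its owners. Call a profile of group 2 a *test* if its members rank $B_2$ on top, the owner of $n-2$ has peak $n$, and the other two have peak $n-2$. As in Example 1, at a test TTC gives $n-2$ to the owner of $n$. If $n-1$ is a stop for the owner of $n-2$, then $n-2$ goes to the owner of $n-1$ instead.

For $\beta_n$, let $W$ be any set of assignments of $B_1$ to group 1. Define $e(P)$ as follows. Run TTC on $B_1$. Then run TTC on $B_2$, adding the stop just described if and only if the assignment of $B_1$ belongs to $W$. By Lemma 2, $e$ satisfies the hypothesis of Lemma 3, and it is individually rational. We obtain a rule with all four properties.

Each assignment of $B_1$ occurs when its objects are the peaks of their recipients. A test then reveals whether it belongs to $W$. So different sets $W$ give different rules, and $\beta_n\ge2^{(n-3)!}$.

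For $\alpha_n$, consider the profiles of group 1 at which each member ranks $B_1$ on top. There are $2^{(n-4)(n-3)}$ of them. Let $W$ be any set of such profiles. On the whole market, use the stop rule with the single stop just described if the profile of group 1 belongs to $W$, and use TTC otherwise.

This rule is efficient and individually rational. A member of group 2 cannot affect which stop rule is used. A member of group 1 always receives his TTC assignment, because at profiles in $W$ his group trades only within $B_1$. So the rule is strategy-proof. Again a test distinguishes different sets $W$, and $\alpha_n\ge2^{2^{(n-3)(n-4)}}$. ∎
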